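\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\apr}{\mathbb{A}}
\newcommand{\pri}{\mathbb{P}}
\newcommand{\pyr}{\mathbb{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Index estimates for two families of free boundary minimal surfaces via conformal variations}
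\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the index theorems of Carlotto, Schulz and Wiygul for their two families of free boundary minimal surfaces in the unit ball: the equivariant index is two, the equivariant nullity is zero, and the full index lies between explicit affine functions of the topological data. The upper bounds come from comparing area with energy and counting the zeros of a quadratic differential. From the gluing construction we need only the topology, the symmetries and the limit of the surfaces.
\end{abstract}

\section{Introduction}

Free boundary minimal surfaces in the Euclidean unit ball $\B^3$ can now be produced by gluing, by min-max methods and by eigenvalue optimization, yet their Morse index has been computed in few cases. Among these are the flat disc, the critical catenoid \cite{Devyver,SZ,Tran20} and, very recently, the surfaces studied in \cite{Tran26,KS,PSW}. For a general embedded example the index lies between two affine functions of the genus and the number of boundary components, by \cite{ACS,Sargent} and \cite{Lima}.

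This article concerns two families constructed by Carlotto, Schulz and Wiygul in \cite{CSW1}. The surface $\Sigma_m$ has genus $m$, three boundary components and antiprismatic symmetry $\apr_{m+1}$. The surface $\Xi_n$ has genus zero, $n+2$ boundary components and prismatic symmetry $\pri_n$. As the parameter grows, their topology concentrates along the equator. The two theorems below are the main results of \cite{CSW2}, and our purpose is to give a short proof of both.

\begin{theorem}[Bounds on the full index]\label{thm:full}
If $m$ and $n$ are sufficiently large, then
\begin{align*}
\ind(\Sigma_m)&\geq 2m+1, & \ind(\Sigma_m)+\nul(\Sigma_m)&\leq 12m+12,\\
\ind(\Xi_n)&\geq 2n+2, & \ind(\Xi_n)+\nul(\Xi_n)&\leq 8n.
\end{align*}
\end{theorem}

In fact we obtain the upper bounds $6m+24$ and $3n+21$.

\begin{theorem}[Equivariant index and nullity]\label{thm:equiv}
If $m$ and $n$ are sufficiently large, then
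\[
\ind_{\apr_{m+1}}(\Sigma_m)=\ind_{\pri_n}(\Xi_n)=2,
\qquad
\nul_{\apr_{m+1}}(\Sigma_m)=\nul_{\pri_n}(\Xi_n)=0.
\]
\end{theorem}

The proof in \cite{CSW2} cuts each surface into the blocks from which it was glued. It computes the low Jacobi spectrum of the catenoidal annulus, the disc and the Karcher--Scherk towers, and then proves spectral convergence block by block. This requires decay estimates from the construction and uniform bounds on eigenfunctions in the transition regions. The underlying difficulty is that the potential $|A|^2$ of the Jacobi operator blows up at the equator.

We remove that potential. A normal variation that satisfies finitely many linear conditions can be made conformal by adding a tangential field. Its second variation of area then equals its second variation of energy, in which no curvature appears. The conditions are indexed by holomorphic quadratic differentials. An invariant differential has too few zeros to vanish on a free orbit of the symmetry group, so in the equivariant problem there are at most two conditions. As energy has no nonpositive equivariant direction, the equivariant index and nullity add up to at most two. Explicit test functions then give two negative directions.

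The comparison between area and energy is due to Ejiri and Micallef \cite{EM}, and in the free boundary setting to Fraser and Schoen \cite[Section 6]{FS} and Lima \cite{Lima}. Lima's theorem already bounds the index by $-3\chi$ plus a multiple of the area. The closest works to ours are those of Tran \cite{Tran26} and of Karpukhin and Schulz \cite{KS}, who developed equivariant versions of the comparison and computed the index of other symmetric surfaces. They analyse the quadratic differentials by circle domains and by the Eichler trace formula respectively, and they use that the first nonzero Steklov eigenvalue equals one. For genus zero and $b\geq3$ boundary components, Platt, Schulz and Wood \cite[Theorem 1.3]{PSW} prove $\ind+\nul\leq3b$, which for $\Xi_n$ has a better additive constant than our bound.

Our argument needs neither representation theory nor the value of the first Steklov eigenvalue. The former is replaced by the count of zeros in Lemma~\ref{lem:zeros}, and the latter by a compactness argument for harmonic functions in Proposition~\ref{prop:steklov}. The lower bound in Theorem~\ref{thm:equiv} is quoted in \cite{CSW2} from \cite[Proposition 7.1 and Remark 7.5]{CSW1}. We prove it here, without describing the surfaces at the scale of their necks. For the lower bounds in Theorem~\ref{thm:full} we keep the nodal domain arguments of \cite{CSW2}, which are already short and go back to Choe \cite{Choe} and Montiel and Ros \cite{MR}.

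\section{Notation and standing assumptions}

\subsection{Surfaces and quadratic forms}

Throughout, $\Sigma$ is a compact, connected, properly embedded free boundary minimal surface in $\B^3$ with Euler characteristic $\chi<0$. It is two-sided and real analytic up to its boundary, and it is neither flat nor a surface of revolution. We write $p=(x,y,z)$ for the position vector, $\nu$ for a unit normal, $A(v,w)=\partial_v\nu\cdot w$ for the second fundamental form and $\eta$ for the outward conormal. The free boundary condition says that $\eta=p$. Therefore
\begin{equation}\label{eq:div}
\int_\Sigma\dive_\Sigma Y=\int_{\partial\Sigma}Y\cdot p
\qquad\text{for all smooth }Y\colon\Sigma\to\R^3.
\end{equation}
In particular, length and area are related by $|\partial\Sigma|=2|\Sigma|$.

On $H^1(\Sigma)$ we consider the forms
\[
S(u,v)=\int_\Sigma\nabla u\cdot\nabla v-\int_{\partial\Sigma}uv,
\qquad
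Q(u,v)=S(u,v)-\int_\Sigma|A|^2uv.
\]
We abbreviate $Q(u)=Q(u,u)$ and $S(u)=S(u,u)$. For $V\colon\Sigma\to\R^3$ we let $S(V)$ be the sum of the values of $S$ on the three components. The index $\ind(\Sigma)$ and the nullity $\nul(\Sigma)$ count the negative and the zero eigenvalues of $Q$ relative to $L^2(\Sigma)$.

A Steklov eigenfunction with eigenvalue $\sigma$ is a nonzero harmonic function $f$ with $\partial_\eta f=\sigma f$ on $\partial\Sigma$. Linear functions are eigenfunctions with $\sigma=1$. Let $E$ be the finite-dimensional span of all eigenfunctions with $\sigma\leq1$, so that $S\leq0$ on $E$. For a smooth function $f$, let $\sP f$ be the element of $E$ such that $f-\sP f$ is orthogonal to $E$ in $L^2(\partial\Sigma)$. Then $S(f)=S(\sP f)+S(f-\sP f)$, and the variational characterization of the first eigenvalue above $1$ gives
\begin{equation}\label{eq:proj}
S(f)\geq S(\sP f),\qquad\text{with equality only if }f=\sP f.
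\end{equation}
We apply $\sP$ to vector-valued functions componentwise. It commutes with the symmetries of $\Sigma$.

\subsection{Group actions}\label{sec:groups}

Let $G\subset\mathrm O(3)$ be a finite group preserving $\Sigma$. A field $V\colon\Sigma\to\R^3$ is \emph{equivariant} if $V\circ g=gV$ for all $g\in G$, and a function $u$ is \emph{equivariant} if $u\nu$ is. The numbers $\ind_G(\Sigma)$ and $\nul_G(\Sigma)$ are the index and nullity of $Q$ on equivariant functions.

A \emph{mirror} is a plane $\Pi$ through the origin whose reflection preserves $\Sigma$. The surface meets each mirror orthogonally. Indeed, the tangent plane at a point of $\Sigma\cap\Pi$ is invariant under the reflection, and if it were $\Pi$, then $\Sigma$ would locally be a graph over $\Pi$ equal to its own reflection, hence flat. It follows that $\nu$ is equivariant under such reflections.

Let $(r,\theta,z)$ be cylindrical coordinates and let $k\geq3$. The pyramidal group $\pyr_k$ is generated by the reflections in the planes $\{\theta=\pm\pi/(2k)\}$. Its $k$ vertical mirrors cut $\R^3$ into $2k$ copies of the wedge $W=\{|\theta|\leq\pi/(2k)\}$. The groups $\pri_k$ and $\apr_k$, both of order $4k$, are generated by $\pyr_k$ and an involution $\rho$, where
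\[
\rho(x,y,z)=(x,y,-z)\ \text{ for }\pri_k,
\qquad
\rho(x,y,z)=(x,-y,-z)\ \text{ for }\apr_k.
\]
When $\Sigma$ is $\pyr_k$-invariant, $E_0$ denotes the space of $\pyr_k$-invariant elements of $E$.

\section{Fundamental tools}

\subsection{Conformal variations}

For a tangent vector field $X$ on $\Sigma$, let $\cD X$ be the trace-free symmetric part of $\nabla X$. This is the Cauchy--Riemann operator of $T\Sigma$. Let $\cH$ be the space of trace-free, divergence-free symmetric $2$-tensors $q$ such that $q(\eta,\cdot)$ vanishes on $T\partial\Sigma$. Equivalently, $\cH$ consists of the real parts of the holomorphic quadratic differentials that are real along $\partial\Sigma$.

We use the Riemann--Roch theorem for surfaces with boundary in the following form (see \cite[Theorem C.1.10]{McDS} and \cite[Section 3]{Lima}). Since $\chi<0$, we have $\dim\cH=-3\chi$, and $\cD$ maps the smooth vector fields tangent to $\partial\Sigma$ bijectively onto the smooth trace-free symmetric tensors that are $L^2$-orthogonal to $\cH$.

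\begin{proposition}[Area versus energy; cf.\ \cite{EM,FS,Lima}]\label{prop:conf}
To each $u\in C^\infty(\Sigma)$ with $uA\perp\cH$ one can assign, linearly in $u$, a smooth field $V_u\colon\Sigma\to\R^3$ such that
\[
V_u\cdot\nu=u,\qquad V_u\cdot p=0\ \text{ on }\partial\Sigma,\qquad S(V_u)=Q(u).
\]
If $u$ is equivariant, then so is $V_u$.
\end{proposition}

\begin{proof}
Let $X$ be the unique field tangent to $\partial\Sigma$ with $\cD X=-uA$, and put $V=V_u=X+u\nu$. The first two properties are clear. If $u$ is equivariant, then the tensor $uA$ is invariant, so $X$ is equivariant by uniqueness.

In an orthonormal tangent frame, the symmetric part of the matrix $B_{ij}=\partial_{e_i}V\cdot e_j$ is a multiple of the identity. Hence $(\tr B)^2-\tr(B^2)=|B|^2$. Extend $V$ to a field on $\B^3$ tangent to $\Sp^2=\partial\B^3$. The second derivative of area along its flow is $Q(u)$, because $\Sigma$ is a critical point and $X$ only reparametrizes it. The general second variation formula \cite[\S9]{Simon} and \eqref{eq:div} therefore give
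\[
Q(u)=\int_\Sigma\Bigl(\sum_i(\partial_{e_i}V\cdot\nu)^2+(\tr B)^2-\tr(B^2)+\dive_\Sigma(\partial_VV)\Bigr)
=\int_\Sigma|dV|^2+\int_{\partial\Sigma}\partial_VV\cdot p.
\]
Differentiating $V\cdot p=0$ along $V$ on $\Sp^2$ yields $\partial_VV\cdot p=-|V|^2$, so the right-hand side is $S(V)$.
\end{proof}

\begin{lemma}[Invariant quadratic differentials]\label{lem:zeros}
If $|G|>-2\chi$, then the space $\cH^G$ of $G$-invariant elements of $\cH$ has dimension at most $2$.
\end{lemma}

\begin{proof}
A nonzero element of $\cH$ extends by reflection to a holomorphic quadratic differential on the double of $\Sigma$. There it has $-4\chi$ zeros, so it has at most $-2\chi$ zeros in the interior of $\Sigma$. Choose an interior point $p_0$ with trivial stabilizer. An invariant tensor that vanishes at $p_0$ has at least $|G|$ interior zeros. Thus evaluation at $p_0$ embeds $\cH^G$ in the two-dimensional space of trace-free symmetric forms on $T_{p_0}\Sigma$.
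\end{proof}

\subsection{Low Steklov eigenfunctions}

The next lemma is a variant of the reflection argument of \cite{CS,McGrath,KM}.

\begin{lemma}[Odd functions]\label{lem:odd}
Let $\{\ell=0\}$ be a mirror, where $\ell$ is linear. If $f\in E$ is odd under the corresponding reflection, then $f$ is a multiple of $\ell$.
\end{lemma}

\begin{proof}
Since $\Sigma$ meets the mirror orthogonally and $f$ vanishes there, we have $f=\ell w$ with $w$ smooth. As $S(\ell,\cdot)=0$,
\[
0\geq S(\ell w)=\int_\Sigma\ell^2|\nabla w|^2+S(\ell,\ell w^2)=\int_\Sigma\ell^2|\nabla w|^2 .
\]
Hence $w$ is constant.
\end{proof}

\begin{lemma}[Uniform bounds]\label{lem:bounds}
There is an absolute constant $C$ such that every $f\in E$ with $\|f\|_{L^2(\Sigma)}=1$ satisfies
$\|\nabla f\|_{L^2(\Sigma)}+\|f\|_{L^2(\partial\Sigma)}+\|f\|_{L^4(\Sigma)}\leq C$.
\end{lemma}

\begin{proof}
From $S(f)\leq0$ and \eqref{eq:div} with $Y=f^2p$ we get
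\[
\|\nabla f\|_{L^2(\Sigma)}^2\leq\int_{\partial\Sigma}f^2\leq2+2\|\nabla f\|_{L^2(\Sigma)},
\]
which bounds the first two terms. The Michael--Simon inequality \cite{MS} (see \cite{Brendle} for the version with boundary) states that
$\|w\|_{L^2(\Sigma)}\leq C_0(\|\nabla w\|_{L^1(\Sigma)}+\|w\|_{L^1(\partial\Sigma)})$
on every compact minimal surface in $\R^3$, with $C_0$ absolute. Taking $w=f^2$ bounds the third term.
\end{proof}

\section{Symmetric surfaces in the ball: a first application}

\begin{proposition}[Upper bounds]\label{prop:upper}
\leavevmode
\begin{enumerate}
\item We always have $\ind(\Sigma)+\nul(\Sigma)\leq-3\chi+3\dim E$.
\item Let $\Sigma$ be invariant under $G\in\{\pri_k,\apr_k\}$ with $2k>-\chi$. Suppose that $z^2$ is not constant on $\partial\Sigma$ and that every $\rho$-odd element of $E_0$ is a multiple of $z$. Then $\ind_G(\Sigma)+\nul_G(\Sigma)\leq2$.
\end{enumerate}
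\end{proposition}

\begin{proof}
Let $N$ be the span of the eigenfunctions of $Q$ with nonpositive eigenvalue.

(i) The condition $uA\perp\cH$ defines a subspace of $N$ of codimension at most $-3\chi$, on which $S(V_u)=Q(u)\leq0$. If $\sP V_u=0$, then \eqref{eq:proj} forces $V_u=0$ and so $u=0$. Thus $u\mapsto\sP V_u$ embeds this subspace in $E^3$.

(ii) Suppose that the equivariant part of $N$ has dimension at least $3$. By Lemma~\ref{lem:zeros} it contains some $u\neq0$ with $uA\perp\cH^G$. Since $uA$ is invariant, averaging over $G$ shows that $uA\perp\cH$. Then $V=V_u$ and $\sP V$ are equivariant, and $S(V)\leq0$.

If $e$ is normal to a vertical mirror, then $\sP V\cdot e$ is odd under its reflection. By Lemma~\ref{lem:odd} it is a multiple of $p\cdot e$. There are at least three pairwise independent horizontal vectors $e$ of this kind, so the factor does not depend on $e$. The vertical component of $\sP V$ is a $\rho$-odd element of $E_0$, hence a multiple of $z$. Altogether $\sP V=(\alpha x,\alpha y,\beta z)$ for some $\alpha,\beta\in\R$. In particular $S(\sP V)=0$, and \eqref{eq:proj} gives $V=\sP V$. On $\partial\Sigma$ we now have
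\[
0=V\cdot p=\alpha+(\beta-\alpha)z^2 .
\]
Hence $\alpha=\beta=0$, which contradicts $u\neq0$.
\end{proof}

For lower bounds we use the functions $J_\xi=(\xi\times p)\cdot\nu$ induced by rotations about an axis $\xi$. They lie in the kernel of $Q$, and are nonzero for $\xi\neq0$ because $\Sigma$ is not a surface of revolution. By orthogonality, $J_\xi$ vanishes on every mirror containing $\xi$.

Recall Courant's theorem: a nonzero element $J$ of the kernel has at most $\ind(\Sigma)+1$ nodal domains. Otherwise, a nontrivial combination of the restrictions of $J$ to all but one of its nodal domains would be orthogonal to the negative eigenfunctions. Since $Q$ vanishes on this combination, it would lie in the kernel while vanishing on an open set, contrary to unique continuation. If $\{z=0\}$ is a mirror, we split $\ind(\Sigma)=\ind^+(\Sigma)+\ind^-(\Sigma)$ into the contributions of even and odd functions. The same argument shows that an even or odd $J$ has at most $\ind^\pm(\Sigma)+1$ nodal domains in $\Sigma\cap\{z>0\}$, with the corresponding sign.

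\begin{proposition}[Lower bounds; {\cite[Proposition 4.2]{CSW2}}]\label{prop:lower}
If $\Sigma$ is $\pyr_k$-invariant, then $\ind(\Sigma)\geq2k-1$. If it is $\pri_k$-invariant, then $\ind^+(\Sigma)\geq2k-1$.
\end{proposition}

\begin{proof}
For vertical $\xi$, the function $J_\xi$ vanishes on the $k$ vertical mirrors and $|J_\xi|$ is $\pyr_k$-invariant. So $J_\xi$ has a nodal domain in each of the $2k$ wedges. In the prismatic case $J_\xi$ is even, and the same count holds in $\{z>0\}$.
\end{proof}

\section{Index estimates for the two families}

\subsection{The examples and the odd index}

Let $\B^2=\B^3\cap\{z=0\}$ and $\Sp^1=\partial\B^2$. By \cite[Lemma 3.3]{CSW1} there are $a,s,h>0$ such that the catenoidal annulus
\[
\K_0=\{r=a^{-1}\cosh(az-s),\ 0\leq z\leq h\}
\]
is properly embedded in $\B^3$, has lower boundary $\Sp^1$, and meets $\Sp^2$ orthogonally along its upper boundary $\partial_\perp\K_0$. The following existence result is our only other input from that paper.

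\begin{theorem}[{\cite[Theorem 5.1 and Section 6]{CSW1}}]\label{thm:exist}
For all large $m$ and $n$ there are connected, properly embedded free boundary minimal surfaces $\Sigma_m,\Xi_n\subset\B^3$ with these properties.
\begin{enumerate}
\item $\Sigma_m$ is $\apr_{m+1}$-invariant, has genus $m$ and $3$ boundary components, and converges to $-\K_0\cup\B^2\cup\K_0$.
\item $\Xi_n$ is $\pri_n$-invariant, has genus $0$ and $n+2$ boundary components, and converges to $-\K_0\cup\K_0$.
\end{enumerate}
The convergence holds in the varifold sense with multiplicity one, and it is smooth, up to the boundary, away from $\Sp^1$.
\end{theorem}

From now on $\Sigma$ stands for $\Sigma_{k-1}$, with $G=\apr_k$ and $\chi=1-2k$, or for $\Xi_k$, with $G=\pri_k$ and $\chi=-k$. We take $k$ large and write $\Sigma_\infty$ for the limit as $k\to\infty$. Let $t=\dist(\cdot,\Sp^1)$ and $U_\epsilon=\{t<\epsilon\}$. Varifold convergence gives
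\begin{equation}\label{eq:area}
|\Sigma|\to|\Sigma_\infty|,
\qquad
\lim_{\epsilon\to0}\,\limsup_{k\to\infty}|\Sigma\cap U_\epsilon|=0 .
\end{equation}
Two components of $\partial\Sigma$, which we call \emph{outer}, converge to $\pm\partial_\perp\K_0$. The union $\gamma$ of the others is nonempty and eventually lies in each $U_\epsilon$. In particular, $z^2$ is not constant on $\partial\Sigma$.

\begin{proposition}[Odd index; {\cite[Proposition 5.5]{CSW2}}]\label{prop:oddindex}
For large $n$ we have $\ind^-(\Xi_n)\geq3$.
\end{proposition}

\begin{proof}
Let $\xi$ be a horizontal unit vector in a vertical mirror $\Pi$. Then $J_\xi$ is odd in $z$ and vanishes on $\Pi$. Along each of the two meridians of $\K_0$ in the plane $\xi^\perp$, the corresponding function of $\K_0$ is the arclength derivative of $\pm|p|^2/2$. It takes both signs, since $|p|=1$ at the endpoints and $|p|<1$ in between. By smooth convergence, $J_\xi$ takes both signs in $\Xi_n\cap\{z>0\}$ on each side of $\Pi$. So it has at least four nodal domains in $\{z>0\}$, and Courant's theorem applies.
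\end{proof}

\subsection{The low Steklov spectrum}

\begin{proposition}[Low Steklov spectrum]\label{prop:steklov}
For large $k$ we have $\dim E\leq7$, and every $\rho$-odd element of $E_0$ is a multiple of $z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:odd}, the reflections generating $\pyr_k$ act trivially on $E/\Span\{x,y\}$. Averaging over $\pyr_k$ gives $E=E_0+\Span\{x,y\}$. For the first claim it thus suffices to show $\dim E_0\leq5$.

Consider functions $f_k\in E_0$ with $\|f_k\|_{L^2(\Sigma)}=1$, along any sequence $k\to\infty$. By Lemma~\ref{lem:bounds} and smooth convergence, a subsequence converges to a harmonic function $f$ on $\Sigma_\infty\setminus\Sp^1$. Outside each $U_\epsilon$ the convergence is weak in $H^1$, strong in $L^2$ and in $L^2$ of the outer boundary, and smooth in the interior. Moreover,
\[
\int_{\Sigma\cap U_\epsilon}f_k^2\leq C^2|\Sigma\cap U_\epsilon|^{1/2}
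\]
by the $L^4$ bound. In view of \eqref{eq:area}, we get $\|f\|_{L^2(\Sigma_\infty)}=1$, and orthonormal families converge to orthonormal families. Since $f_k$ is invariant under rotation by $2\pi/k$, the limit $f$ is rotationally symmetric. Being harmonic, it is affine in $z$ on each of $\pm\K_0$ and constant on the disc, if the disc is present. Such functions form a space of dimension at most $5$, so $\dim E_0\leq5$ for large $k$.

If the second claim fails for infinitely many $k$, we can choose the $f_k$ to be $\rho$-odd and orthogonal to $z$ in $L^2(\partial\Sigma)$. As $S(z,\cdot)=0$, we then have
\begin{equation}\label{eq:orth}
\int_\Sigma\nabla f_k\cdot\nabla z=\int_{\partial\Sigma}f_kz=0 .
\end{equation}
The limit is $\rho$-odd, so $f=\pm\alpha+\beta z$ on $\pm\K_0$ and $f=0$ on the disc. By Lemma~\ref{lem:bounds}, the contributions of $U_\epsilon$ to the two integrals in \eqref{eq:orth} are at most $C|\Sigma\cap U_\epsilon|^{1/2}$ and $C\epsilon|\partial\Sigma|^{1/2}$. We may therefore pass to the limit, and find
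\[
\beta\int_{\K_0}|\nabla z|^2=0,\qquad(\alpha+\beta h)\,h\,|\partial_\perp\K_0|=0 .
\]
Thus $f=0$, which contradicts $\|f\|_{L^2(\Sigma_\infty)}=1$.
\end{proof}

\subsection{Two unstable equivariant directions}

On $\Xi_n$ the equivariant functions are the $G$-invariant ones, because $G$ is generated by reflections in mirrors. For $\Sigma_m$ we need a preliminary lemma. Let $\Gamma$ be the union of the $k$ diameters of $\B^2$ at angles $\theta\in(\pi/k)\mathbb Z$. These lie on the axes of $\rho$ and its conjugates. Put $d=\dist(\cdot,\Gamma)$. Let $\kappa$ be the geodesic curvature of $\gamma$ in $\Sp^2$, so that $p''=-p+\kappa\nu$ along $\gamma$, with primes denoting arclength derivatives.

\begin{lemma}[Symmetry lines and boundary curvature]\label{lem:lines}
Let $\Sigma=\Sigma_{k-1}$ with $k$ large.
\begin{enumerate}
\item We have $\Gamma\subset\Sigma$, and $\Sigma\setminus\Gamma$ has two components $\Sigma^\pm$. They are preserved by $\pyr_k$ and exchanged by $\rho$.
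\item There is $c>0$, independent of $k$, such that $\int_\gamma|\kappa|\,d\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near the origin $\Sigma$ is a graph over $\B^2$. It is invariant under the half-turns about the lines of $\Gamma$, so it contains a segment of each of them. By analyticity, $\Gamma\subset\Sigma$. Cutting $\Sigma$ along $\Gamma$ replaces this tree by $2k$ disjoint arcs, and produces a surface of Euler characteristic $\chi-1+2k=0$. Each component contains one of the $2k$ sectors at the origin, and $G$ permutes these sectors transitively. Hence the components are all congruent, and so they are annuli. Each has a boundary circle running along the cut, and thus contains at most one outer circle. By transitivity each contains exactly one, and the claim follows.

(ii) The curve $\gamma$ is connected and crosses the mirrors orthogonally. Its intersection with $W$ is its image under the continuous folding map $\R^3\to\R^3/\pyr_k=W$. So $\gamma\cap W$ is a single arc, of length $|\gamma|/(2k)$, and $|x'|=\sin(\pi/(2k))$ at its two endpoints. Let $\nu_x$ be the first component of $\nu$. On this arc $|\nu_x|\leq\sqrt{1-x^2}=d$, because $\nu\perp p$. Also, $x\to1$ uniformly on the arc as $k\to\infty$. Consequently
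\[
\int_\gamma|\kappa|\,d
\geq2k\int_{\gamma\cap W}\kappa\nu_x
=2k\int_{\gamma\cap W}(x+x'')
\geq(1-o(1))|\gamma|-2\pi .
\]
It remains to find the limit of $|\gamma|$. The conormal of $\K_0$ satisfies $\eta\cdot p=\tanh s$ along $\Sp^1$, so the divergence theorem gives $2|\K_0|=|\partial_\perp\K_0|+2\pi\tanh s$. By $|\partial\Sigma|=2|\Sigma|$ and \eqref{eq:area},
\[
|\gamma|\to2\bigl(\pi+2|\K_0|\bigr)-2|\partial_\perp\K_0|=2\pi+4\pi\tanh s .
\]
Hence we can take $c=2\pi\tanh s$.
\end{proof}

On $\Sigma_m$ the half-turn $\rho$ reverses $\nu$, as one sees at the origin. The equivariant functions are therefore those that are $\pyr_k$-invariant and $\rho$-odd. If a Lipschitz function is $G$-invariant and vanishes on $\Gamma$, then changing its sign on $\Sigma^-$ makes it equivariant and leaves $Q$ unchanged.

The first test function below is a truncation of the one in \cite[Lemma 7.2]{CSW1}. The second involves the support function $p\cdot\nu$, whose use in index estimates is familiar from \cite{Devyver,Tran20}.

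\begin{proposition}[Equivariant lower bound]\label{prop:two}
For large $k$ we have $\ind_G(\Sigma)\geq2$.
\end{proposition}

\begin{proof}
It suffices to find two $G$-invariant Lipschitz functions $u_1,u_2$ with disjoint supports and $Q(u_i)<0$, which in the antiprismatic case vanish on $\Gamma$.

For $0<\delta<h$ let $u_1=\max\{|z|-\delta,0\}$. As $k\to\infty$,
\[
Q(u_1)\to2\int_{\K_0}\bigl(|\nabla u_1|^2-|A|^2u_1^2\bigr)-2\int_{\partial_\perp\K_0}u_1^2 .
\]
As $\delta\to0$, this limit tends to $-2\int_{\K_0}|A|^2z^2<0$, because $z$ is harmonic, vanishes on $\Sp^1$ and satisfies $\partial_\eta z=z$ on $\partial_\perp\K_0$. Fix $\delta$ so that $Q(u_1)<0$ for all large $k$. Fix also a smooth even cutoff $\psi=\psi(z)$ that equals $1$ for $|z|\leq\delta/3$ and $0$ for $|z|\geq2\delta/3$. By \eqref{eq:area}, $\int_\Sigma|\nabla\psi|^2\leq M$ for some $M$ independent of $k$.

\emph{The prismatic case.} The boundary has geodesic curvature $1$ in $\Sigma$, so the Gauss--Bonnet theorem gives $\int_\Sigma|A|^2=2|\partial\Sigma|+4\pi k\to\infty$. The part of this integral over $\{|z|\geq\delta/3\}$ stays bounded by smooth convergence. Hence $Q(\psi)\to-\infty$, and we take $u_2=\psi$.

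\emph{The antiprismatic case.} The function $\zeta=p\cdot\nu$ solves $\Delta\zeta+|A|^2\zeta=0$ and vanishes on $\partial\Sigma\cup\Gamma$. Moreover, $|\zeta|$ is $G$-invariant and at most $1$. Integration by parts gives
\begin{equation}\label{eq:zz}
Q(\psi|\zeta|)=Q(\psi\zeta)=\int_\Sigma\zeta^2|\nabla\psi|^2\leq M .
\end{equation}
For $0<\epsilon<\delta/3$ let $v=\min\{d,\max\{\epsilon-t,0\}\}$. This function is nonnegative, $G$-invariant and $1$-Lipschitz. It vanishes on $\Gamma$ and outside $U_\epsilon$, and for large $k$ it equals $d$ on $\gamma$. In particular
\begin{equation}\label{eq:vv}
Q(v)\leq|\Sigma\cap U_\epsilon| .
\end{equation}
Along $\gamma$ we have $\partial_\eta\zeta=A(\eta,\eta)=-A(p',p')=\kappa$. We apply Green's formula on each nodal domain $D$ of the analytic function $\zeta$. Using $\psi=1$ on $U_\epsilon$ and Lemma~\ref{lem:lines}\,(ii), we obtain
\begin{equation}\label{eq:zv}
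Q(\psi|\zeta|,v)=Q(|\zeta|,v)=-\sum_D\int_{\partial D}|\nabla\zeta|\,v\leq-\int_\gamma|\kappa|\,d\leq-c .
\end{equation}
Set $\lambda=(M+1)/c$. By \eqref{eq:area} we can choose $\epsilon$ so that $\lambda^2|\Sigma\cap U_\epsilon|\leq1$ for all large $k$. Then $u_2=\psi|\zeta|+\lambda v$ vanishes on $\Gamma$, and \eqref{eq:zz}--\eqref{eq:zv} give
\[
Q(u_2)\leq M-2(M+1)+1<0 .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:equiv} and \ref{thm:full}}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
In both families $2k>-\chi$, and $z^2$ is not constant on $\partial\Sigma$. By Proposition~\ref{prop:steklov}, the remaining hypothesis of Proposition~\ref{prop:upper}\,(ii) holds for large $k$. Together with Proposition~\ref{prop:two}, this gives
\[
2\leq\ind_G(\Sigma)\leq\ind_G(\Sigma)+\nul_G(\Sigma)\leq2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Proposition~\ref{prop:lower} gives $\ind(\Sigma_m)\geq2(m+1)-1=2m+1$. Combined with Proposition~\ref{prop:oddindex}, it also gives $\ind(\Xi_n)\geq(2n-1)+3=2n+2$. Finally, Propositions~\ref{prop:upper}\,(i) and \ref{prop:steklov} show that $\ind(\Sigma)+\nul(\Sigma)\leq-3\chi+21$. For large $m$ and $n$ this reads
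\[
\ind(\Sigma_m)+\nul(\Sigma_m)\leq6m+24\leq12m+12,
\qquad
\ind(\Xi_n)+\nul(\Xi_n)\leq3n+21\leq8n .\qedhere
\]
\end{proof}

\end{document}
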